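# Flats of the stable norm of a surface, by rounding

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short elementary proof of the three main theorems of Balacheff and Massart on stable norms of non-orientable surfaces. This includes a proof of the theorem of Massart on orientable surfaces on which two of them rest. The known proofs use Mather theory and the dynamics of geodesics near a closed geodesic. Ours rounds a flow on a finite graph to integer flows and applies Markov's inequality. It also gives the optimal lower bound on the number of components of a minimizing cycle.

## 1. Introduction

Surfaces are closed, connected and Riemannian. Homology has real coefficients. A class is *integer* if it comes from integral homology, and *rational* if it is a rational multiple of an integer class. A *loop* is a nonconstant, oriented, closed Lipschitz curve, up to reparametrization.

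A *cycle* is a finite formal sum $\sum r_i\gamma_i$ of loops with weights $r_i>0$, where the $k$-fold iterate of $\gamma$ is identified with $k\gamma$. Its length is $\sum r_i\ell(\gamma_i)$. The *stable norm* $\|h\|$ is the infimum of the lengths of cycles in the class $h$. A cycle attaining it is a *minimizer* of $h$.

Let $\mathcal P(h)$ be the set of non-iterated loops occurring in minimizers of $h$, and let $V(h)$ be the span of their classes. These loops are simple and disjoint (Lemma 2), so the loops of a minimizer are its connected components.

### Statements

In Theorems A, B and C, the surface $M$ is non-orientable and $b=b_1(M)\ge1$. A simple loop in $M$ has *type I* if its preimage in the orientation cover is one loop or two homologous loops.

**Theorem A.**

1. *Every connected minimizer is a component of a minimizer with at least $\lfloor b/2\rfloor$ homologically independent components.*
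2. *A minimizer has at most $2b-1$ components with pairwise non-proportional classes.*
3. *The unit sphere contains a convex set of dimension $\lceil b/2\rceil-1$. In particular, the stable norm is not strictly convex if $b>2$.*

**Theorem B.** *Let $h_0\ne0$ be an integer class all of whose minimizers consist of loops of type I. There is $\varepsilon>0$ such that, for every $h\in H_1(M)$ with $\|h\|\le\varepsilon$, the set*
$$\left\{\frac{h_0+sh}{\|h_0+sh\|}:0\le s\le1\right\}$$
*is a straight segment.*

**Theorem C.** *Every conformal class on $M$ contains a smooth metric whose stable unit ball is a polytope.*

Theorems A and B follow from a result on oriented surfaces. Here $\perp$ refers to the intersection form.

**Theorem 1.** *Let $S$ be an oriented surface and $a\ne0$ a rational class. There is $\varepsilon>0$ such that the stable norm is affine on the segment $[a,a+h]$ for every $h\in V(a)^\perp$ with $\|h\|\le\varepsilon$.*

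### Previous work

Theorems A, B and C are due to Balacheff and Massart [BM], with $\lceil b/2\rceil-1$ in place of $\lfloor b/2\rfloor$ in A(1). Theorem 1 is due to Massart [M1] and is reproved as [BM, Theorem 16]. In the statements of Theorems 1 and B in [BM], $\varepsilon$ may depend on the direction of $h$.

All the proofs of Theorem 1 that I know, including the extension to Tonelli Lagrangians in [M2], go through Mather theory. The proof in [BM] uses:

- the description of the stable norm by invariant measures, and Mather's graph theorem;
- a trapping lemma for simple geodesics near a closed one, and the Poincaré–Bendixson theorem;
- ergodic decomposition, to exclude geodesics asymptotic to closed ones;
- the theorem that minimizing measures in rational classes are supported on closed geodesics.

The proof of Theorem C in [BM] makes several successive conformal changes, isolates closed geodesics by a curvature condition, and applies a compactness argument to competing multicurves. The analogue in dimension at least three is due to Babenko and Balacheff [BB], and Jotz [J] reproved it with calibrating forms.

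### What is new

The main contribution is the proof of Theorem 1, which uses none of the ingredients in the list above. We represent $h$ by a small cycle $y$ that avoids the minimizers of $a$. If $z$ nearly minimizes $a+h$, then $z-y$ is an average of integer cycles of class $a$. At least half of these nearly minimize $a$, so they avoid $y$, apart from null-homologous loops. Hence $z$ itself contains a cycle of class $a/2$, and this forces the norm to be affine.

The passage to the orientation cover follows [BM], but we count dimensions by a trace identity. This improves A(1) by one for even $b$. Section 6 shows that the resulting bound is optimal, and that an intermediate statement of [BM] needs correction for odd $b$.

The proof of Theorem C is a shortened form of Jotz's calibration argument, and I claim no new idea there.

The proofs of Theorems 1, A, B and C use only the Arzelà–Ascoli theorem and textbook facts about geodesics and the topology of surfaces.

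## 2. Two classical lemmas

The first lemma is the usual cut-and-paste argument; compare [MR].

**Lemma 2.** *On any surface, the members of $\mathcal P(h)$ are pairwise disjoint simple closed geodesics with nonzero classes. Any finitely many of them occur together in one minimizer of $h$.*

*Proof.* An average of minimizers of $h$ is a minimizer, which gives the second assertion. A loop in a minimizer can be neither deleted nor shortened within its class, so it is a closed geodesic with nonzero class.

Suppose that two strands of a minimizer pass through a point with different unit tangent vectors. Take a small common weight of the one or two loops involved, and exchange the outgoing branches at that point. This splits one loop or merges two, and preserves the total class and length. The result is a minimizer containing a loop with a corner, which is impossible. Strands with the same unit tangent vector coincide, by uniqueness of geodesics. ∎

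Until the end of Section 3, $S$ is an oriented surface.

A *graph* is a finite union of geodesic segments in $S$. Two short geodesic segments that meet do so in a point or a subsegment. So after subdivision a graph is an embedded finite graph, and any finitely many graphs are subgraphs of a common one. Orient the edges arbitrarily. A *flow* is a real edge chain $w=\sum w(e)e$ with zero boundary. Its *mass* is $|w|=\sum|w(e)|\ell(e)$.

Every flow $w$ decomposes into weighted loops that traverse each edge in the direction of $w$. To see this, follow the flow until a vertex repeats, subtract the resulting loop with the largest possible weight, and iterate. The cycle obtained has length $|w|$, and its weights are integers if $w$ is integer-valued. Conversely, every loop is homotopic to a broken geodesic that is no longer. Therefore
$$\|h\|=\inf\{|w| : w\text{ is a flow of class }h\}.$$

The second lemma is a discrete form of the coarea argument by which real and integral minimal masses agree in codimension one (Federer [F]).

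**Lemma 3 (rounding).** *A flow $w$ of integer class $a$ is a finite convex combination $\sum\lambda_jw_j$ of integer-valued flows of class $a$, such that each $w_j(e)$ is zero or has the sign of $w(e)$. In particular, $|w|=\sum\lambda_j|w_j|$.*

*Proof.* Choose an integer-valued flow $v$ of class $a$ and a graph $G$ carrying $v$ and $w$. Since $w-v$ is null-homologous and $S$ is oriented, $w-v=\partial f$ for a real function $f$ on the set of components of $S\setminus G$. Here
$$\partial f(e)=f(\text{left of }e)-f(\text{right of }e).$$
For $t\in[0,1)$ put
$$w_t=v+\partial\lfloor f+t\rfloor .$$
These are integer-valued flows of class $a$, and only finitely many of them are distinct. Their average is $w$, because $\int_0^1\lfloor x+t\rfloor\,dt=x$. Finally, $w_t(e)$ is an integer at distance less than $1$ from $w(e)$, so it is zero or has the sign of $w(e)$. ∎

We use Arzelà–Ascoli in the following form. A sequence of noncontractible loops of bounded length, parametrized at constant speed, has a uniformly convergent subsequence. The limit is homotopic to all late terms of the subsequence, and its length is at most the lower limit of their lengths.

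**Corollary 4.** *Every rational class on $S$ has a minimizer.*

*Proof.* By scaling, assume that the class is integer. By Lemma 3 there is a minimizing sequence of cycles that are sums of loops of weight one, with repetitions allowed. Discard the contractible loops. The others have length bounded below, so their number is bounded. Now apply Arzelà–Ascoli. ∎

## 3. Proof of Theorem 1

By scaling, assume that $a$ is integer. By Corollary 4, $a\in V(a)$. On the torus this gives $V(a)^\perp\subset\mathbb Ra$, and the theorem is trivial. So assume that $S$ has genus at least two.

Define the *excess* of a loop $\gamma$ by
$$\Delta(\gamma)=\ell(\gamma)+\|a-[\gamma]\|-\|a\|\ \ge 0 .$$

**Lemma 5.** *There are a graph $X$ and a number $\eta>0$ such that:*

1. *every class in $V(a)^\perp$ is represented by a flow on $X$;*
2. *every loop $\gamma$ with $[\gamma]\neq0$ and $\Delta(\gamma)<\eta$ is disjoint from $X$.*

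*Proof.* Let $\mathcal T=\{\gamma\in\mathcal P(a):\Delta(\gamma)=0\}$. If $\gamma$ is any loop of excess zero, then adding to it a minimizer of $a-[\gamma]$ gives a minimizer of $a$. So $\gamma$ is an iterate of some $\gamma_0\in\mathcal P(a)$, and $\Delta(\gamma_0)\le\Delta(\gamma)$ by the triangle inequality. Thus *every loop of excess zero is an iterate of a member of $\mathcal T$.*

The set $\mathcal T$ is compact in the $C^1$ topology. Indeed, its members are closed geodesics of length at most $\|a\|$, so every sequence in $\mathcal T$ has a convergent subsequence. The limit has excess zero. It is not a proper iterate, because the class of a nonseparating simple loop is primitive. In particular, $\mathcal T$ splits into finitely many compact families according to unoriented free homotopy class.

We enclose each family in an annulus. Two disjoint, homotopic, noncontractible simple loops bound an annulus [E, Lemma 2.4], which is unique since $S$ is not a torus. Of three such loops, one lies in the annulus bounded by the other two. Within a family, the area of this annulus depends continuously on the two loops, if a repeated loop is regarded as a degenerate annulus. Choose a pair of largest area. Its closed annulus contains the whole family, since a loop outside it would give a larger annulus.

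The annuli of different families are disjoint. Otherwise, as their boundaries are disjoint by Lemma 2, a boundary loop of one would lie in the other and be homotopic to its core.

Let $A$ be the union of these annuli. In the exact sequence
$$H_1(S\setminus A)\longrightarrow H_1(S)\longrightarrow H_1(S,S\setminus A),$$
the second map records the intersection numbers with the cores, so it vanishes on $V(a)^\perp$. Let $X$ be the union of finitely many broken geodesic loops in the open set $S\setminus A$ whose classes span the image of the first map. Then (1) holds.

If (2) failed for every $\eta$, there would be loops with nonzero classes that meet $X$ and whose excess tends to zero. Their lengths are bounded, so Arzelà–Ascoli gives a loop of excess zero meeting $X$. But every loop of excess zero lies in $A$. ∎

*Proof of Theorem 1.* Represent a basis of $V(a)^\perp$ by flows on $X$ and extend linearly. This gives $\varepsilon>0$ such that every $h\in V(a)^\perp$ with $\|h\|\le\varepsilon$ is the class of a flow $y$ on $X$ with $|y|\le\eta/8$. Fix such $h$ and $y$.

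Let $0<\delta\le\eta/4$, and choose a flow $z$ of class $a+h$ with $|z|\le\|a+h\|+\delta$. The flow $w=z-y$ has class $a$, and
$$|w|\le\|a\|+2|y|+\delta\le\|a\|+\eta/2 .$$
Write $w=\sum\lambda_jw_j$ as in Lemma 3. Call $j$ *good* if $|w_j|<\|a\|+\eta$. The numbers $|w_j|-\|a\|$ are nonnegative and have weighted mean at most $\eta/2$. By Markov's inequality, the good indices have total weight $\Lambda\ge1/2$.

For good $j$, decompose $w_j$ into loops of weight one that follow its direction. Each of these loops $\gamma$ satisfies
$$\ell(\gamma)+\|a-[\gamma]\|\le|w_j|<\|a\|+\eta ,$$
because the remaining loops represent $a-[\gamma]$. By Lemma 5, $\gamma$ is null-homologous or disjoint from $X$. Deleting the null-homologous loops therefore leaves a flow $w_j'$ of class $a$ that vanishes on $X$. Put
$$u=\frac1{2\Lambda}\sum_{j\text{ good}}\lambda_jw_j' .$$

The flow $u$ has class $a/2$. By the sign condition in Lemma 3, and since $2\Lambda\ge1$, the number $u(e)$ lies between $0$ and $w(e)$ for every edge $e$. On the edges of $X$ we have $u=0$, and on all other edges we have $w=z$. Hence $u(e)$ always lies between $0$ and $z(e)$. It follows that
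$$\|a+h\|+\delta\ \ge\ |z|\ =\ |u|+|z-u|\ \ge\ \tfrac12\|a\|+\tfrac12\|a+2h\| .$$
Let $\delta\to0$. A convex function on a segment whose midpoint value is at least the mean of its endpoint values is affine. So the norm is affine on $[a,a+2h]$. ∎

## 4. Proofs of Theorems A and B

Let $\pi:S\to M$ be the orientation cover, with the lifted metric, and let $I$ be its deck involution. Let $E\subset H_1(S)$ be the fixed space of $I_*$. Since $I$ reverses orientation, it changes the sign of the intersection form, so $E\subset E^\perp$.

Taking full preimages of loops defines the transfer $\tau:H_1(M)\to H_1(S)$. It satisfies $\pi_*\tau=2$ and $\tau\pi_*=1+I_*$, so it is an isomorphism onto $E$. Taking preimages doubles length, and projecting preserves length. Hence
$$2\|h\|=\|\pi_*\tau h\|\le\|\tau h\|\le2\|h\| ,$$
and so $\|\tau h\|=2\|h\|$.

Thus minimizers of $h$ lift to minimizers of $\tau h$, and minimizers of $\tau h$ project to minimizers of $2h$. Consequently, rational classes on $M$ have minimizers, and $\mathcal P(\tau h)$ consists of the components of the preimages of the members of $\mathcal P(h)$.

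### Theorem B

The type I hypothesis says that $I_*$ fixes the class of every member of $\mathcal P(\tau h_0)$. Thus $V(\tau h_0)\subset E$, and therefore $E\subset V(\tau h_0)^\perp$. By Theorem 1, there is $\varepsilon\in(0,\|h_0\|)$ such that the norm is affine on $[h_0,h_0+h]$ whenever $\|h\|\le\varepsilon$. With $h_1=h_0+h$, we get
$$\frac{h_0+sh}{\|h_0+sh\|}=\frac{(1-s)h_0+sh_1}{(1-s)\|h_0\|+s\|h_1\|}.$$
This runs through the segment from $h_0/\|h_0\|$ to $h_1/\|h_1\|$. ∎

### Theorem A, parts (1) and (3)

Fix a nonzero rational class $h_0\in H_1(M)$. Among the rational classes $h$ with $\mathcal P(h)\supset\mathcal P(h_0)$, choose one for which $d=\dim V(h)$ is largest. The space $V=V(\tau h)$ is $I_*$-invariant, so it splits into $(\pm1)$-eigenspaces $V_+\oplus V_-$. Since $\pi_*V=V(h)$, we have $V_+=\tau V(h)$ and $\dim V_+=d$.

We claim that $E\cap V^\perp\subset V_+$. The space $E\cap V^\perp$ is defined by rational equations, so it suffices to consider an element $\tau k$ of it with $k$ rational and small. Theorem 1 gives
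$$\|2h+k\|=\|h\|+\|h+k\|.$$
So the sum of a minimizer of $h$ and a minimizer of $h+k$ is a minimizer of $2h+k$. Hence $\mathcal P(2h+k)\supset\mathcal P(h)$ and $V(2h+k)\supset V(h)+\mathbb Rk$. By maximality $k\in V(h)$, which proves the claim.

Since $E$ is orthogonal to $V_+$, the space $E\cap V^\perp=E\cap V_-^\perp$ has dimension at least $b-\dim V_-$. The claim therefore gives
$$\dim V_++\dim V_-\ge b. \tag{4.1}$$

Let $C$ be any finite union of members of $\mathcal P(h)$ such that the components of $\tilde C=\pi^{-1}(C)$ span $V$. Let $p$ be the number of one-sided loops in $C$, and $n$ the number of non-orientable components of $M\setminus C$. These are exactly the loops and components whose preimages are connected. Consider the action of $I$ on the exact sequence
$$0\to H_2(S)\to H_2(S,\tilde C)\to H_1(\tilde C)\to V\to0 .$$
Its trace on $H_2(S)$ is $-1$. Its trace on $H_2(S,\tilde C)$ is $-n$, because it permutes the components of $S\setminus\tilde C$ and reverses their orientations. Its trace on $H_1(\tilde C)$ is $p$, because it permutes the loops of $\tilde C$ and preserves their lifted orientations. The alternating sum of the four traces vanishes, so
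$$\dim V_+-\dim V_-=p+n-1. \tag{4.2}$$
Adding (4.1) and (4.2) gives
$$2d\ge b-1+p+n. \tag{4.3}$$
By Lemma 2, all the loops of $C$ occur in a single minimizer of $h$. This minimizer has $d$ independent components.

*Part (1).* Given a connected minimizer $r\gamma$, take $h_0=[\gamma]$ and include $\gamma$ in $C$. By (4.3), $d\ge\lfloor b/2\rfloor$. Rescale the minimizer just found so that $\gamma$ has weight $r$.

*Part (3).* Take $h_0=[\alpha]$, where $\alpha$ is a one-sided loop with nonzero class. For instance, write $M$ as a sphere with $b+1$ cross-caps and take the core of one of them.

Suppose that $p=n=0$. Orient every component of $M\setminus C$, and make $\alpha$ transverse to $C$. Across each loop of $C$, the two adjacent orientations agree everywhere or disagree everywhere. Since $\alpha$ reverses orientation, it crosses some loop $c$ of $C$ an odd number of times. As $c$ is two-sided, the signed crossing number with $c$ is a linear form on $H_1(M)$. This form is nonzero on $[\alpha]$. It vanishes on every loop of $C$, hence on $V(h)$. This contradicts $[\alpha]\in V(h_0)\subset V(h)$.

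So $p+n\ge1$, and (4.3) gives $d\ge\lceil b/2\rceil$. For a minimizer $\sum r_i\gamma_i$, the points $[\gamma_i]/\ell(\gamma_i)$ lie in the unit ball, and some convex combination of them with positive weights has norm one. Their convex hull therefore lies in the unit sphere. For our minimizer, this hull has dimension $d-1$. ∎

### Theorem A, part (2)

The case $b=1$ is trivial, so let $b\ge2$. Let $C$ be the union of $m$ components of a minimizer with pairwise non-proportional classes, and cut $M$ along $C$.

No piece is a disc, since the classes are nonzero. No piece is an annulus: its two boundary circles would have to come from the same loop, and then $M$ would be a Klein bottle, for which $b=1$. So every piece has $\chi\le0$, and every orientable piece has $\chi\le-1$.

Since $\chi(M)=1-b$, there are at most $b-1$ orientable pieces. Their number is $\dim H_2(M,C)$. The exact sequence
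$$H_2(M,C)\to H_1(C)\to H_1(M)$$
now gives $m\le(b-1)+b$. ∎

## 5. Proof of Theorem C

We prove the more precise statement [BM, Theorem 23]. The forms $\omega_j$ below are the "good representatives" of [J].

**Proposition 6.** *Let $c_1,\dots,c_m$ be disjoint smooth simple loops on any surface $(M,g)$, and let $r_1,\dots,r_m>0$. Let $L$ be the span of the classes $[c_i]$, and let $P$ be the convex hull of the points $\pm[c_i]/r_i$. There is a smooth metric conformal to $g$ for which $\ell(c_i)=r_i$ and whose stable unit ball $B$ satisfies $B\cap L=P$.*

*Proof.* Choose finitely many $\xi_j\in H^1(M)$ such that
$$P=\{x\in L:|\xi_j(x)|\le1\text{ for all }j\}.$$
Take disjoint tubular neighbourhoods of the $c_i$. On the $i$-th one, let $\theta_i$ be the pullback of the arclength form of $c_i$ by the nearest-point projection, scaled so that $\int_{c_i}\theta_i=r_i$. This form is closed and nowhere zero, and $\theta_i(\dot c_i)=|\theta_i|_g\,|\dot c_i|_g$.

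On this neighbourhood, $\xi_j$ restricts to the class of $t_{ij}\theta_i$, where $t_{ij}=\xi_j([c_i])/r_i\in[-1,1]$. So any closed form representing $\xi_j$ differs there from $t_{ij}\theta_i$ by an exact form. Cutting off the primitives and subtracting their differentials gives a representative $\omega_j$ equal to $t_{ij}\theta_i$ on a smaller neighbourhood $U_i$ of each $c_i$.

Choose smooth functions $\phi_i:M\to[0,1]$ supported in $U_i$ and equal to $1$ on $c_i$. Choose a constant $R>0$ bounding all the $|\omega_j|_g$, and put
$$\rho=\sum_i\phi_i|\theta_i|_g+\Bigl(1-\sum_i\phi_i\Bigr)R .$$
Then $\rho$ is smooth and positive, and $\rho\ge|\omega_j|_g$ everywhere.

In the metric $\rho^2g$, the loop $c_i$ has length $r_i$, so $P\subset B$. Each $\omega_j$ has pointwise norm at most one, so $|\xi_j(x)|\le\|x\|$ for all $x$. Hence $B\cap L\subset P$. ∎

A non-orientable surface is a sphere with $b+1$ cross-caps. Their cores are disjoint and span $H_1(M)$, so Proposition 6 gives Theorem C. ∎

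## 6. The bound in Theorem A(1) is optimal

Nothing above depends on this section. Let $b\ge2$ and $k=\lfloor b/2\rfloor$. We construct $M$ together with disjoint two-sided loops $c_0,\dots,c_k$.

- If $b=2k$, double a sphere with $k+1$ holes along its boundary, and add a cross-cap to one half.
- If $b=2k+1$, take an oriented sphere with $2k+2$ holes, and glue its boundary circles in pairs by maps preserving the boundary orientations.

In both cases the $c_i$ are the seams. Their complement has exactly one orientable component, so their classes satisfy exactly one relation. With suitable orientations it reads $[c_0]=[c_1]+\dots+[c_k]$. Their span $L$ has dimension $k$. The real homology of each complementary piece is generated by its boundary, so $L$ contains the class of every loop disjoint from the seams.

Apply Proposition 6 with $r_0=k$ and $r_1=\dots=r_k=1$. On $L$ we obtain the $\ell^1$ norm in the basis $[c_1],\dots,[c_k]$. So $c_0$ and $c_1+\dots+c_k$ are minimizers of the same class. If $c_0\in\mathcal P(h)$, it follows that every $c_i$ lies in $\mathcal P(h)$, and then $V(h)=L$ by Lemma 2. Thus no minimizer containing $c_0$ has more than $\lfloor b/2\rfloor$ independent components.

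**Remark.** Corollary 20 of the arXiv version of [BM] asserts more than Theorem A. It says that *every* connected minimizer is a component of a minimizer whose normalized class lies in a flat of dimension at least $\lceil b/2\rceil-1$. Here a flat is the intersection of the unit sphere with a supporting affine subspace. The example above shows that this fails for $b=2k+1\ge3$.

To check this we use Carneiro's observation that, on an oriented surface, classes in a common flat have intersection number zero ([C]; see [BM, Section 4]). Suppose a flat $F$ contains the normalized class of a minimizer with component $c_0$. Choose a linear form $\xi\le\|\cdot\|$ equal to $1$ on $F$. Then $\xi([c_i])=\ell(c_i)$ for every $i$. The form $\xi\circ\pi_*$ is at most the stable norm of $S$, with equality on $\tau F$ and on all lifts of the $c_i$. So $\tau F$ is orthogonal to the span $V$ of these lifts.

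The trace identity (4.2), with $p=n=0$, gives $\dim V=2k+1=b$. Since $V$ is isotropic and $\dim H_1(S)=2b$, we have $V^\perp=V$. Hence $F\subset\pi_*V=L$, and $\dim F\le k-1=\lceil b/2\rceil-2$.

This is why the proof of A(3) starts from a one-sided loop. The statements of Theorems A, B and C of [BM], and the failure of strict convexity for $b>2$, all hold, as proved above.
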